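\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\grM}{\mathfrak{M}}
\newcommand{\grm}{\mathfrak{m}}

\begin{document}
\title[Polynomials with few terms]{On Waring's problem for polynomials with few terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, subject to the local conditions, $O(k)$ summands suffice in Waring's problem for any polynomial of degree $k$ with a bounded number of terms. This is the correct order of magnitude, and earlier bounds were of order $k\log k$. We also show that $O(k\log 2t)$ summands suffice when the exponents lie among $t$ consecutive integers.
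\end{abstract}
\maketitle

\section{Introduction}

One of the oldest extensions of Waring's problem replaces the $k$-th powers by the values of a polynomial. Let $f$ be an integer-valued polynomial of degree $k\geq 3$ with positive leading coefficient, and suppose that no prime divides all the numbers $f(x)-f(0)$. By work of Kamke \cite{Kam}, there is an $s$ for which the equation
\begin{equation}\label{war}
n=f(x_{1})+\dots+f(x_{s})
\end{equation}
is soluble in positive integers whenever $n$ is large. We write $G(f)$ for the least such $s$, and $\Gamma(f)$ for the least $s$ such that (\ref{war}) is soluble modulo $q$ for all $n$ and $q$. Counting the available sums, one finds that $G(f)\geq\max(k,\Gamma(f))$, and this is expected to be the true order of magnitude.

For $f(x)=x^{k}$ the upper bounds had order $k\log k$ from the time of Vinogradov up to the work of Br\"udern and Wooley \cite{BW}. The logarithm was removed very recently by Chow and Dietmann \cite{CD}, and explicit constants are given by Davidson \cite{Dav}. These arguments rest on the identity $(mx)^{k}=m^{k}x^{k}$, and so do not cover even $x^{k}+x$.

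For a general polynomial, diminishing ranges and Vinogradov's estimates show that $(4+o(1))k\log k$ summands suffice whenever the singular series is bounded away from zero. When $f$ has $t$ terms, Wooley \cite{Woo} reduced this number to
$$2k\big(\log k+\log t+\log\log k+O(1)\big).$$
We refer to Ford \cite{For} for the history of the problem. As far as we know, Wooley's bound has remained the best available for large $k$ and fixed $t\geq 2$. In this paper we prove the following.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Suppose that the exponents of the non-constant terms of $f$ lie in a subset of $\{1,\dots,k\}$ which has $t$ elements and is a union of $\rho$ blocks of consecutive integers. Then
$$G(f)\leq \Gamma(f)+C\rho k\log (2t).$$
\end{thm}

One may always take $\rho\leq t$. This determines the order of $G(f)$ when the number of terms is bounded.

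\begin{cor}\label{few}
If $f$ has $t$ non-constant terms, then
$$\max(k,\Gamma(f))\leq G(f)\leq\Gamma(f)+Ctk\log(2t).$$
\end{cor}

The term $\Gamma(f)$ cannot be omitted. If $k=2^{j}$ with $j\geq 5$, then $f(x)=(x^{k/2}-1)^{2}$ takes only the values $0$ and $1$ modulo $4k^{2}$, so that $\Gamma(f)\geq 4k^{2}-1$. Often, however, the local problem is harmless.

\begin{cor}\label{lin}
Let $F\in\mathbb{Z}[x]$ have degree $k\geq 3$, positive leading coefficient and $t$ terms, with $F(0)=0$ and $F'(0)=\pm1$. Let $D$ be the greatest common divisor of its values. Then $G(F/D)\leq 2k+1+Ctk\log(2t)$. In particular, $G\big((x^{k}+x)/2\big)$ has order of magnitude $k$.
\end{cor}

We do not obtain a linear bound for all polynomials. Theorem \ref{main} lowers the order $k\log k$ only when $\rho\log(2t)=o(\log k)$, and we have made no attempt to obtain a good value of $C$.

The proof uses the Hardy--Littlewood method. Following Chow and Dietmann, we give the variables many prime factors and count the large values of an exponential sum on the fibres of a dilation. A dilation scales the terms of $f$ differently, so we work on a torus with one coordinate for each block of exponents. The sums that arise on a fibre have stationary points. Their order is bounded in terms of $t$ alone, which keeps the cost of a dilation independent of $k$.

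Giving each monomial its own coordinate would require at least as many variables as the sum of the exponents, and this can be about $tk$ even when $\rho=1$. Grouping the monomials into blocks saves variables, but yields only $P^{k-t}$ distinct sums from arguments of size $P$. We repair this loss with an inequality for sumsets, Lemma \ref{grow}, which holds for every polynomial.

Section \ref{sec2} contains the estimates on the fibres, and Section \ref{sec3} converts them into mean value estimates. We deduce a bound on the minor arcs in Section \ref{sec4} and prove the sumset inequality in Section \ref{sec5}. Section \ref{sec6} treats the major arcs and completes the proofs.

We may assume that $f(0)=0$. We fix $D_{f}\in\mathbb{N}$ such that
$$F(x)=D_{f}f(x)=a_{1}x^{k_{1}}+\dots+a_{t}x^{k_{t}}$$
has integer coefficients. Here $k=k_{1}>\dots>k_{t}\geq1$ are the elements of the set in Theorem \ref{main}, and the $a_{i}$ with $i\geq 2$ may vanish. We put $R=k^{7}$, $\mathbb{T}=\mathbb{R}/\mathbb{Z}$ and $e(z)=\exp(2\pi iz)$, and reserve $p$ for primes. Estimates involving $\varepsilon$ hold for all $\varepsilon>0$. Implied constants may depend on $f$, on $\varepsilon$ and on all fixed exponents, whereas $C,C_{1},C_{2}$ are absolute.

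\section{Exponential sums on the fibres}\label{sec2}

We begin with the congruences that govern the stationary points. The bound on multiplicities in the proof is Haj\'os's lemma.

\begin{lem}\label{roots}
Let $p>k$ and $h\geq 1$. Let $\psi\in\mathbb{Z}[x]$ have degree at most $k$ and at most $t$ terms, and suppose that $\psi$ is non-zero modulo $p$. Then the integers $x$ with $p\nmid x$ and $p^{h}\mid\psi(x)$ lie in at most $k$ classes modulo $p^{\lceil h/t\rceil}$.
\end{lem}

\begin{proof}
Write $\psi=\sum c_{i}x^{l_{i}}$. If $\xi\neq0$ were a root modulo $p$ of multiplicity at least $t$, then applying powers of $x\,d/dx$ would give $\sum c_{i}l_{i}^{j}\xi^{l_{i}}=0$ for $0\leq j<t$. This is impossible, because the $l_{i}$ are distinct modulo $p$.

Over $\overline{\mathbb{Q}}_{p}$, write $\psi$ as a unit times a product of factors $u_{j}x-v_{j}$ with $\max(|u_{j}|_{p},|v_{j}|_{p})=1$. When $p\nmid x$, fewer than $t$ of these factors are non-units. If also $p^{h}\mid \psi(x)$, then some $j$ has $|u_{j}x-v_{j}|_{p}\leq p^{-h/t}$, and $u_{j}$ is then a unit. Two integers with the same $j$ are congruent modulo $p^{\lceil h/t\rceil}$.
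\end{proof}

For the rest of the section, $m$ is a product of at most $R$ distinct primes exceeding $k$, the number $Y$ is large, and
\begin{equation}\label{hyp}
t\leq d^{2}\leq k/100,\qquad m^{k}\leq Y^{d},\qquad \sigma=1/(1500d^{2}).
\end{equation}
Let $\Lambda_{m}$ be the group of $\bbe\in\mathbb{T}^{t}$ with $m^{k_{i}}\beta_{i}=0$ for all $i$, and put
$$S(\bbe)=\sum_{\substack{x\leq Y\\ (x,m)=1}}e(\beta_{1}x^{k_{1}}+\dots+\beta_{t}x^{k_{t}}).$$
We shall use the following consequence of Vinogradov's mean value theorem \cite[Theorem 5]{Bou}. If $\varphi$ is a real polynomial of degree $D\geq3$ whose leading coefficient is a rational number with denominator $q$ in lowest terms, then
\begin{equation}\label{weyl}
\sum_{y\leq X}e(\varphi(y))\ll X^{1+\varepsilon}\big(q^{-1}+X^{-1}+qX^{-D}\big)^{1/(D(D-1))}.
\end{equation}
The reduction of the degree in the next proof follows \cite[Section 3]{CD}.

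\begin{lem}\label{short}
Let $\bbe\in\Lambda_{m}$ have order $q$. Then $S(\bbe)\ll Yq^{-1/(3t)}+Y^{1-3\sigma}$.
\end{lem}

\begin{proof}
Write the phase as $\psi(x)/q$, where $\psi=\sum b_{i}x^{k_{i}}$ and $(b_{1},\dots,b_{t},q)=1$. We have $q\mid m^{k}$ and $m\leq Y^{1/100}$.

Suppose first that $q\leq Y^{1/2}$. The summand has period at most $qm\leq Y^{3/4}$, and its mean is a product of local means, each of modulus at most $1$. Let $p^{v}\|q$ with $v\geq 1$. If $v=1$, then the local mean is $O(p^{-1/2})$ by Weil's bound. If $v\geq2$, put $h=\lfloor v/2\rfloor\geq v/3$. Averaging over shifts by multiples of $p^{v-h}$ removes all $x$ except those with $p^{h}\mid\psi'(x)$. By Lemma \ref{roots} the local mean is then $O(p^{-v/(3t)})$. Hence $S(\bbe)\ll Yq^{-1/(3t)}+Y^{3/4}$.

Now let $q=Y^{U}$ with $1/2<U\leq d$. Put $D=\lceil 4U\rceil$, so that $3\leq D\leq 4d+1$. Let $L$ be the least multiple of $m$ with $q\mid L^{D+1}$, and let $q_{1}=q/(q,L^{D})$. Comparing the exponents of each prime, one finds that $q_{1}\mid L$ and
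$$L\leq mq^{1/(D+1)},\qquad m^{-D}q^{1/(D+1)}\leq q_{1}\leq q^{1/(D+1)}.$$
Since $1/8\leq U/(D+1)\leq1/4$ and $m^{D}\leq Y^{1/20}$, it follows that $L\leq Y^{1/3}$ and $Y^{3/40}\leq q_{1}\leq Y^{1/4}$.

Split the sum into progressions $x=a+Ly$ with $(a,m)=1$, and let $\psi_{D}=\psi^{(D)}/D!$. Modulo $1$, the phase is a polynomial in $y$ of degree at most $D$. Its coefficient of $y^{D}$ is $L^{D}\psi_{D}(a)/q$, which has denominator $q_{1}/(q_{1},\psi_{D}(a))$.

If $p\mid q_{1}$, then $p^{D+1}\mid q$. Choose $i$ with $p\nmid b_{i}$. As $m^{k_{i}}b_{i}/q$ is an integer, we have $k_{i}>D$, and so $\psi_{D}$ is non-zero modulo $p$. By Lemma \ref{roots}, for each of the $O(1)$ divisors $g$ of $q_{1}$, there are $O(Lg^{-1/t})$ of our classes $a$ with $g\mid\psi_{D}(a)$. The classes with $(q_{1},\psi_{D}(a))>Y^{1/40}$ therefore contribute $O(Y^{1-1/(40t)})$.

In each remaining class the denominator lies between $Y^{1/20}$ and $Y^{1/4}$, and there are $\asymp Y/L\geq Y^{2/3}$ terms. Since $D(D-1)\leq20d^{2}$, these classes contribute $O(Y^{1+\varepsilon-1/(400d^{2})})$ by (\ref{weyl}). The lemma follows from (\ref{hyp}).
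\end{proof}

As in \cite{CD}, the method of Hal\'asz and Montgomery now controls the large values of a sum with arbitrary coefficients.

\begin{lem}\label{fibre}
Let $H(\bbe)$ be defined like $S(\bbe)$, but with coefficients $c_{x}$ satisfying $|c_{x}|\leq1$. Then
$$\sum_{\substack{\bbe\in\Lambda_{m}\\ |H(\bbe)|\geq Y^{1-\sigma}/2}}|H(\bbe)|^{10t^{2}}\ll Y^{10t^{2}}.$$
\end{lem}

\begin{proof}
Let $1\leq V\leq4Y^{\sigma}$, and let $\mathcal{E}$ be the set of $\bbe\in\Lambda_{m}$ with $|H(\bbe)|\geq Y/V$. We sum $|H(\bbe)|$ over $\mathcal{E}$ and apply Cauchy's inequality in $x$ to obtain
$$|\mathcal{E}|^{2}Y^{2}V^{-2}\leq Y\sum_{\bbe,\bbe'\in\mathcal{E}}|S(\bbe-\bbe')|.$$
By Lemma \ref{short}, one has $|S(\bbe-\bbe')|\leq Y/(2V^{2})$ unless $\bbe-\bbe'$ has order $O(V^{6t})$. There are $O(V^{6t^{2}})$ such differences, since $m^{k}$ has $O(1)$ divisors. Thus $|\mathcal{E}|\ll V^{6t^{2}+2}$. As $6t^{2}+2<10t^{2}$, a dyadic summation over $V$ completes the proof.
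\end{proof}

\section{Mean value estimates}\label{sec3}

Let $P$ be large and put $Z=P^{1/R}$. Divide the primes in $(Z/2,Z]$ into disjoint sets $\mathcal{P}_{1},\dots,\mathcal{P}_{R}$, each of size $\gg Z/\log Z$. For $I\subseteq\{1,\dots,R\}$, let $\cA_{I}$ be the set of products $\prod_{i\in I}p_{i}$ with $p_{i}\in\mathcal{P}_{i}$. We write $\cA$ when $I=\{1,\dots,R\}$. Thus $\cA\subseteq[2^{-R}P,P]$ and $|\cA|\gg P(\log P)^{-R}$.

A \emph{splitting} of $F$ is an expression $F=\phi_{1}+\dots+\phi_{r}$ obtained by distributing its non-zero terms into $r$ non-empty groups, with $\deg\phi_{1}=k$. Fix a splitting, let $\kappa_{i}$ be the least exponent in $\phi_{i}$, and put $K=\kappa_{1}+\dots+\kappa_{r}\leq rk$. Let $U_{s}(I)$ be the maximum, over $M\in\cA_{\{1,\dots,R\}\setminus I}$, of the number of solutions of
\begin{equation}\label{sys}
\sum_{l=1}^{s}\big(\phi_{i}(Mx_{l})-\phi_{i}(My_{l})\big)=0\qquad(1\leq i\leq r)
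\end{equation}
with $x_{l},y_{l}\in\cA_{I}$. We call $\delta\geq0$ \emph{admissible for $s$} if, for every $I$,
$$U_{s}(I)\ll Z^{|I|(2s-K+\delta K)+kK}.$$
Plainly $\delta=1$ is always admissible.

Part (i) of the next lemma is a version of the $p$-adic argument of Linnik and Karatsuba, which was developed for systems over smooth numbers in \cite{Woo}. Part (ii) extends the step of \cite{CD}, which we arrange as a recursion for moments in the manner of \cite[Section 4]{Dav}.

\begin{lem}\label{step}
Let $s\geq K$, and suppose that $\delta$ is admissible for $s$.
\begin{enumerate}
\item[(i)] The number $\delta(1-1/(2k))$ is admissible for $s+r$.
\item[(ii)] If $t\leq d^{2}\leq k/100$ and $\delta\leq(5d)^{-3}$, then $\delta(1-d/(2k))$ is admissible for $s+5t^{2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d=1$ and $\tau=r$ in case (i), and $\tau=5t^{2}$ in case (ii). Let $s'=s+\tau$. We prove the required bound for $U=U_{s'}(I)$ by induction on $|I|$. It is trivial when $|I|<k$. Otherwise put $Y=Z^{|I|}$ and choose $J\subseteq I$ of size
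$$j=\lfloor |I|d/k\rfloor\geq|I|d/(2k).$$
Every $m\in\cA_{J}$ then satisfies $m\asymp Z^{j}$ and $m^{k}\leq Y^{d}$.

Fix $M$ attaining the maximum in $U$, let $\psi_{i}(x)=M^{-\kappa_{i}}\phi_{i}(Mx)\in\mathbb{Z}[x]$, and put
$$h(\bal)=\sum_{x\in\cA_{I}}e\big(\alpha_{1}\psi_{1}(x)+\dots+\alpha_{r}\psi_{r}(x)\big).$$
Then $U=\int|h|^{2s'}$, all integrals in this proof being over $\mathbb{T}^{r}$. Let $h_{b}$ be the part of $h$ with $b\mid x$, so that $h=\sum_{m\in\cA_{J}}h_{m}$. Let $\mathcal{B}$ be the union of the sets $\cA_{J'}$ with $\emptyset\neq J'\subseteq J$. We claim that
\begin{equation}\label{rec}
U\ll\sum_{b\in\mathcal{B}}\int|h_{b}|^{2s'}+Z^{j(2s-K)}Y^{2\tau}U_{s}(I\setminus J)+\Xi,
\end{equation}
where $\Xi=0$ in case (i) and $\Xi=Y^{2\tau(1-\sigma)}U_{s}(I)$ in case (ii).

This claim completes the induction. The first term is at most $\sum_{J'}Z^{|J'|}U_{s'}(I\setminus J')$, which is acceptable by the inductive hypothesis since $2s'-K\geq1$. The second is acceptable because $|I|-j\leq|I|(1-d/(2k))$. The third is acceptable because in case (ii) one has $2\tau\sigma=t^{2}/(150d^{2})\geq\delta Kd/(2k)$.

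To prove (\ref{rec}), let $\Theta_{m}$ be the group of $\bga\in\mathbb{T}^{r}$ with $m^{\kappa_{i}}\gamma_{i}=0$ for all $i$. It has order $m^{K}$ and leaves $h_{m}$ invariant. Suppose that for each $m\in\cA_{J}$ we have a function $\Phi_{m}\geq0$ whose sum over every coset of $\Theta_{m}$ is $O(Y^{2\tau})$. Averaging over $\Theta_{m}$ then gives
\begin{equation}\label{avg}
Z^{j(2s-1)}\sum_{m\in\cA_{J}}\int\Phi_{m}|h_{m}|^{2s}\ll Z^{j(2s-K)}Y^{2\tau}U_{s}(I\setminus J).
\end{equation}

We treat case (ii) first. Let $H_{m}=\sum_{b\mid m}\mu(b)h_{b}$ be the part of $h$ with $(x,m)=1$. Let $\Phi_{m}$ equal $|H_{m}|^{2\tau}$ where $|H_{m}|\geq Y^{1-\sigma}/2$, and $0$ elsewhere. For $\bga\in\Theta_{m}$, the coefficients of $\sum\gamma_{i}\psi_{i}$ form a point of $\Lambda_{m}$. Distinct $\bga$ give distinct points, since the lowest coefficient of $\psi_{i}$ is that of $\phi_{i}$ and is therefore coprime to $m$. Thus Lemma \ref{fibre} shows that (\ref{avg}) applies.

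Consider a point at which $|h|\geq Y^{1-\sigma}$ and $|h_{b}|\leq2^{-R-1}|h|$ for all $b\in\mathcal{B}$. There $|H_{m}|\geq|h|/2$ for all $m\in\cA_{J}$, and H\"older's inequality gives
\begin{equation}\label{point}
|h|^{2s'}\ll Z^{j(2s-1)}\sum_{m\in\cA_{J}}\Phi_{m}|h_{m}|^{2s}.
\end{equation}
The other points are accounted for by the first and third terms of (\ref{rec}).

We turn to case (i). Expand $h^{r}=W+W_{0}$, where $W$ is the sum over the tuples $\mathbf{x}\in\cA_{I}^{r}$ with distinct entries, and put $\mathcal{J}(\mathbf{x})=\det(\psi_{i}'(x_{l}))$. The polynomials $\phi_{i}'$ have distinct degrees. Hence, for every $i$, the Wronskian of $\phi_{1}',\dots,\phi_{i}'$ has no zero in $[2^{-R}P,\infty)$. By P\'olya's form of Rolle's theorem \cite{Pol}, no non-trivial linear combination of $\phi_{1}',\dots,\phi_{r}'$ has $r$ zeros there. It follows that $\mathcal{J}(\mathbf{x})\neq0$ for every tuple in $W$. As $|\mathcal{J}(\mathbf{x})|\leq P^{O(1)}$, this integer has $O(1)$ divisors in $\mathcal{B}$.

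Let $W^{(b)}$ be the part of $W$ with $b\mid\mathcal{J}(\mathbf{x})$, and take
$$\Phi_{m}=\Big|\sum_{b\mid m}\mu(b)W^{(b)}\Big|^{2}.$$
The inner sum is the part of $W$ with $(\mathcal{J}(\mathbf{x}),m)=1$. We count the $\mathbf{x}\in[1,Y]^{r}$ with this property for which each sum $\sum_{l}\psi_{i}(x_{l})$ is prescribed modulo $m^{\kappa_{i}}$. There are $m^{rk-K}$ ways of extending these prescriptions to the modulus $m^{k}$. By B\'ezout's theorem and Hensel's lemma, each extension leaves $O(1)$ classes $\mathbf{x}$ modulo $m^{k}$. Since $m^{k}\leq Y$, the count is $O(Y^{r}m^{-K})$. By orthogonality, the sum of $\Phi_{m}$ over a coset of $\Theta_{m}$ is then $O(Y^{2r})$, so (\ref{avg}) applies again.

We discard two sets of points. If $r=1$ then $W_{0}=0$. Otherwise, by considering the underlying equations and using H\"older's inequality, we find that
$$\int|W_{0}|^{2}|h|^{2s}\ll\int|h(2\bal)|^{2}|h(\bal)|^{2s'-4}\,d\bal\leq U^{1-1/s'}=o(U).$$
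So the points with $|W|<|h|^{r}/2$ contribute $o(U)$ to $U$. Next, call $b\in\mathcal{B}$ exceptional at $\bal$ if $|W^{(b)}|>2^{-R-2}|h|^{r}$ there. One has
$$\sum_{b\in\mathcal{B}}\int|W^{(b)}|^{2}|h|^{2s}\ll U,$$
since each solution counted by $U$ is counted $O(1)$ times on the left. Hence the points with more than $T$ exceptional $b$ contribute $O(U/T)$. For a large constant $T$, the remaining points contribute at least $U/2$.

At such a point let $Q$ be the product of the exceptional $b$, so that $Q$ has $O(1)$ prime factors. If $m\in\cA_{J}$ is coprime to $Q$, then $\Phi_{m}\geq|h|^{2r}/16$. Moreover, inclusion--exclusion gives
$$|h|\ll\max_{b\in\mathcal{B}}|h_{b}|+\sum_{\substack{m\in\cA_{J}\\ (m,Q)=1}}|h_{m}|.$$
Thus either $|h|\ll\max_{b}|h_{b}|$ or (\ref{point}) holds. This proves (\ref{rec}).
\end{proof}

\begin{prop}\label{mean}
There is an integer $u$ with $K\leq u\leq C_{1}rk\log(2t)$ such that, for every $I$,
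$$U_{u}(I)\ll Z^{|I|(2u-K)}P^{2/k^{4}}.$$
\end{prop}

\begin{proof}
Since $K\leq k^{2}$ and $R=k^{7}$, it suffices to reach an admissible $\delta\leq k^{-6}$. We start from $s=K$ and $\delta=1$. If $k<(10t)^{8}$, we simply apply Lemma \ref{step}(i) $\lceil12k\log k\rceil$ times.

Otherwise put $d_{i}=2^{i}t^{2}$, and let $i_{0}$ be the largest index with $d_{i_{0}}^{2}\leq k/100$. After $\lceil6k\log(5t^{2})\rceil$ applications of part (i) we have $\delta\leq(5d_{0})^{-3}$. For each $i<i_{0}$, at most $6k/d_{i}$ applications of part (ii) with $d=d_{i}$ take us from $\delta\leq(5d_{i})^{-3}$ to $\delta\leq(5d_{i+1})^{-3}$. Together these increase $s$ by at most
$$\sum_{i\geq0}30t^{2}k/d_{i}=60k.$$
Finally, $d_{i_{0}}>\sqrt{k}/20$, so $\lceil240\sqrt{k}\log k\rceil$ applications with $d=d_{i_{0}}$ give $\delta\leq k^{-6}$. As $t^{2}\leq k^{1/4}$, these increase $s$ by at most an absolute multiple of $k$.
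\end{proof}

Let $\mathcal{S}_{v}$ denote the set of all sums $F(x_{1})+\dots+F(x_{v})$ with $1\leq x_{i}\leq P$.

\begin{lem}\label{values}
There is an integer $u\leq C_{1}\rho k\log(2t)$ such that $|\mathcal{S}_{u}|\geq P^{k-t}$ for all large $P$.
\end{lem}

\begin{proof}
Split $F$ according to the blocks of exponents, so that $r\leq\rho$ and $\sum_{i}(\deg\phi_{i}-\kappa_{i})\leq t-1$. Take $u$ from Proposition \ref{mean}, and consider the equation $\sum_{l\leq u}(F(x_{l})-F(y_{l}))=0$ with variables in $\cA$. For $i\geq2$, the $i$-th sum in (\ref{sys}), with $M=1$, takes $O(P^{\deg\phi_{i}})$ values, and these values determine the first sum. By orthogonality, each choice of values is attained at most $U_{u}(\{1,\dots,R\})$ times. The equation therefore has $O(P^{2u-k+t-1+2/k^{4}})$ solutions, and the lemma follows from Cauchy's inequality.
\end{proof}

\section{Minor arc estimates}\label{sec4}

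Let $\grM\subseteq\mathbb{T}$ be the union of the arcs $|\alpha-a/q|\leq P^{1/10-k}$ with $q\leq P^{1/10}$ and $(a,q)=1$, and let $\grm$ be its complement. Put
$$g(\alpha)=\sum_{x\in\cA}e(\alpha F(x)).$$
In this section we split $F$ into its non-zero monomials. We write $u_{0}$ for the corresponding integer in Proposition \ref{mean}, so that $k\leq u_{0}\leq C_{1}tk\log(2t)$. The following bound comes from Vinogradov's bilinear method; compare \cite{Woo}.

\begin{lem}\label{minor}
For $\alpha\in\grm$ one has $g(\alpha)\ll P^{1-1/(100u_{0})}$.
\end{lem}

\begin{proof}
Partition $\{1,\dots,R\}$ into sets $I$ and $J$ with $|J|=\lfloor R/20\rfloor$. Put $M=Z^{|J|}$ and $Y=P/M$, so that $P^{1/21}\leq M\leq P^{1/20}$. Then
$$g(\alpha)=\sum_{m\in\cA_{J}}g_{m},\qquad\text{where}\quad g_{m}=\sum_{y\in\cA_{I}}e(\alpha F(my)).$$
Let $\theta=a_{1}\alpha$. By Dirichlet's theorem, $\theta=b/q+\beta$ with $(b,q)=1$, $q\leq4M^{k}$ and $|\beta|\leq1/(4qM^{k})$. Call $m,m'\in\cA_{J}$ close if $\|\theta(m^{k}-m'^{k})\|\leq Y^{-k}$. Since $Y\geq M^{19}$, closeness implies that
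\begin{equation}\label{close}
m^{k}\equiv m'^{k}\pmod q\qquad\text{and}\qquad|\beta(m^{k}-m'^{k})|\leq Y^{-k}.
\end{equation}
If $|\beta|>P^{1/10-k}$, then the second condition forces $m=m'$.

Otherwise $q\gg P^{1/10}$, because $\alpha\in\grm$. In this case we discard those $m$ with $(m,q)>q^{1/(2k)}$. As $(m,q)$ takes $O(1)$ values, they contribute $O(P^{1-1/(20k)})$ to $g(\alpha)$. If two of the remaining $m,m'$ are close, then $(m,q)=(m',q)=c$, say, since both are squarefree. The integers $m/c$ and $m'/c$ are coprime to $q$, and their $k$-th powers are congruent modulo $q/(q,c^{k})\geq q^{1/2}\gg M$.

In either case, each remaining $m$ is close to $O(P^{\varepsilon})$ others. Expand $g_{m}^{u_{0}}$ and group the tuples $\mathbf{y}$ according to their power sums for the exponents of $F$ other than $k$. There are $O(Y^{K-k})$ groups $\mathcal{G}$, so by Cauchy's inequality
$$|g_{m}|^{2u_{0}}\ll Y^{K-k}\sum_{\mathcal{G}}\Big|\sum_{\mathbf{y}\in\mathcal{G}}e\big(\theta m^{k}(y_{1}^{k}+\dots+y_{u_{0}}^{k})\big)\Big|^{2}.$$
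We sum over the remaining $m$ by the large sieve, and obtain
$$\sum_{m}|g_{m}|^{2u_{0}}\ll P^{\varepsilon}Y^{K}U_{u_{0}}(I)\ll Y^{2u_{0}}P^{2/k^{4}+\varepsilon}.$$
Since $1/21-2/81>1/50$, H\"older's inequality gives $|\sum_{m}g_{m}|^{2u_{0}}\ll P^{2u_{0}-1/50}$, as required.
\end{proof}

\section{Growth of sumsets}\label{sec5}

Pl\"unnecke \cite{Plu} showed that adding a basis of order $h$ raises a Schnirelmann density $\eta$ to at least $\eta^{1-1/h}$. The next lemma says that, for sets of polynomially small density, the values of any polynomial of degree $k$ act like a basis of order $200k$. We locate a scale at which the local density of the set jumps, as is customary in discretised sumset problems, and add values of $F$ of that size.

We need two tools. The first is Heath-Brown's derivative test \cite[Theorem 1]{HB}. If $j\geq3$, and $\varphi^{(j)}$ is continuous with $|\varphi^{(j)}|\asymp\lambda$ on an interval of length $\asymp Y$, then the sum over that interval satisfies
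\begin{equation}\label{HB}
\sum_{x}e(\varphi(x))\ll Y^{1+\varepsilon}\big(\lambda+Y^{-1}+Y^{-2}\lambda^{-2/j}\big)^{1/(j(j-1))}.
\end{equation}
The second is a standard consequence of the positivity of Fej\'er's kernel. For any finite family of real numbers $\xi_{a}$ and any $H>0$, one has
\begin{equation}\label{fej}
\#\{(a,b):|\xi_{a}-\xi_{b}|\leq H\}\asymp H\int_{|\beta|\leq1/H}\Big|\sum_{a}e(\beta\xi_{a})\Big|^{2}d\beta.
\end{equation}

\begin{lem}\label{grow}
Fix $\Delta$ with $0<\Delta\leq k$, and let $P$ be large. If $\mathcal{S}$ is a finite set of integers with $|\mathcal{S}|\geq P^{k-\Delta}$, then
$$\big|\{a+F(x):a\in\mathcal{S},\ 1\leq x\leq P\}\big|\geq P^{k-\Delta(1-1/(200k))}.$$
\end{lem}

\begin{proof}
We may assume that $|\mathcal{S}|=\lceil P^{k-\Delta}\rceil$. Put $y_{0}=1$ and $y_{i}=\min(1,\Delta k/i^{2})$ for $1\leq i\leq2k$. Let $N_{i}$ be the power of $2$ in $[P^{ky_{i}},2P^{ky_{i}})$. By an $i$-cell we mean an interval $[lN_{i},(l+1)N_{i})$ with $l\in\mathbb{Z}$.

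For $a\in\mathcal{S}$, let $\mu_{i}(a)$ be the density of $\mathcal{S}$ in the $i$-cell containing $a$. Then $\mu_{0}(a)\ll P^{-\Delta}$ and $\mu_{2k}(a)\geq N_{2k}^{-1}\gg P^{-\Delta/4}$. So each $a$ has an index $i<2k$ with
$$\mu_{i+1}(a)\geq V\mu_{i}(a),\qquad\text{where}\quad V=P^{\Delta/(4k)}.$$
By the pigeonhole principle, we can choose $i$, a number $w$ and a family of $(i+1)$-cells on which this inequality holds, such that each of these cells contains between $w$ and $2w$ elements of $\mathcal{S}$, and the set $\mathcal{C}$ of their left endpoints satisfies
\begin{equation}\label{mass}
w|\mathcal{C}|\gg|\mathcal{S}|/\log P.
\end{equation}
Put $Y=P^{y_{i}}$ and $H=N_{i+1}$. An $i$-cell which meets $\mathcal{C}$ contains at most $2wN_{i}/(HV)$ elements of $\mathcal{S}$, and hence $O(Y^{k}/(HV))$ elements of $\mathcal{C}$. Since $N_{i+1}\neq N_{i}$, we have $y_{i+1}=\Delta k/(i+1)^{2}$. On writing $d=2k/(i+1)\geq1$, we also have $Y^{k}/H\leq Y^{d}$.

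Let $E(H)$ be the number of solutions of
$$|c-c'+F(x)-F(x')|\leq H$$
with $c,c'\in\mathcal{C}$ and $Y/2<x,x'\leq Y$. By (\ref{fej}),
$$E(H)\ll H\int_{|\beta|\leq1/H}\Big|\sum_{c\in\mathcal{C}}e(\beta c)\Big|^{2}|B(\beta)|^{2}d\beta,\qquad B(\beta)=\sum_{Y/2<x\leq Y}e(\beta F(x)).$$
Put $H'=\max(H,Y^{k-1/2})\ll Y^{k}$. By (\ref{fej}) again, the range $|\beta|\leq1/H'$ contributes $O(HE(H')/H')$. In a solution counted by $E(H')$ one has $c-c'\ll Y^{k}$. Given $c$ and $x$, there are thus $O(Y^{k}/(HV))$ choices for $c'$, and then $O(H'Y^{1-k})$ for $x'$. So this range contributes $O(|\mathcal{C}|Y^{2}/V)$.

In the remaining range write $|\beta|Y^{k}=Y^{\tau}$, so that $1/2\leq\tau\leq d$. We apply (\ref{HB}) with $j=\min(k,\lceil\tau\rceil+2)$ and $\lambda=Y^{\tau-j}$. Either $\lambda\leq Y^{-2}$, or else $j=k$ and $\lambda\leq1/H$. Moreover $j\leq\tau+3\leq7\tau$, whence $Y^{-2}\lambda^{-2/j}\leq Y^{-2/7}$. Both $Y$ and $H$ are at least $P^{y_{i+1}}$, and $j\leq4d$ gives $y_{i+1}/j^{2}\geq\Delta/(64k)$. Therefore
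$$B(\beta)\ll Y^{1+\varepsilon}P^{-2y_{i+1}/(7j^{2})}\ll YP^{-\Delta/(250k)}.$$
Since $\mathcal{C}\subseteq H\mathbb{Z}$, Parseval's identity now yields $E(H)\ll|\mathcal{C}|Y^{2}P^{-\Delta/(125k)}$.

By Cauchy's inequality, the numbers $c+F(x)$ meet $\gg|\mathcal{C}|P^{\Delta/(125k)}$ cells of length $H$. We can thus select $\gg|\mathcal{C}|P^{\Delta/(125k)}$ of them for which the intervals $c+F(x)+[0,H)$ are disjoint. Each such interval contains at least $w$ elements of the sumset, and the lemma follows from (\ref{mass}).
\end{proof}

Put $\omega=k/(200u_{0})$, so that $1/\omega\leq200C_{1}t\log(2t)$. We start from Lemma \ref{values} and apply Lemma \ref{grow} $\lceil200k\log(t/\omega)\rceil$ times. This gives an integer $v$, independent of $P$, with
\begin{equation}\label{dense}
v\leq C_{2}\rho k\log(2t)\qquad\text{and}\qquad|\mathcal{S}_{v}|\geq P^{k-\omega}.
\end{equation}

\section{Major arc contribution}\label{sec6}

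Let $n$ be large, and put $N=D_{f}n$ and $X=(2N/a_{1})^{1/k}$. Take $P=\eta X$, where the constant $\eta>0$ is so small that any sum of $k+2v$ values $F(x)$ with $1\leq x\leq P$ has modulus at most $N/2$. Let
$$s_{0}=\max(2k+1,\Gamma(f)+1),\qquad T(\alpha)=\sum_{x\leq X}e(\alpha F(x)).$$

\begin{lem}\label{major}
Uniformly for the multiples $M$ of $D_{f}$ in $[N/2,3N/2]$, one has
$$\int_{\grM}T(\alpha)^{s_{0}}e(-\alpha M)\,d\alpha\gg P^{s_{0}-k}.$$
\end{lem}

\begin{proof}
Put $S(q,a)=\sum_{x=1}^{q}e(aF(x)/q)$ and $I(\beta)=\int_{0}^{X}e(\beta a_{1}x^{k})\,dx$. For $(a,q)=1$, Theorems 7.1 and 7.3 of \cite{Vau} give
$$S(q,a)\ll q^{1-1/k+\varepsilon},\qquad I(\beta)\ll P(1+P^{k}|\beta|)^{-1/k}.$$
On $\grM$, partial summation shows that $T(a/q+\beta)=q^{-1}S(q,a)I(\beta)+O(P^{1/5})$, and $\grM$ has measure $O(P^{3/10-k})$. Since $s_{0}>2k$, the integral in the lemma is therefore $\mathfrak{S}(M)\mathfrak{J}(M)+o(P^{s_{0}-k})$. Here
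$$\mathfrak{J}(M)=\int_{-\infty}^{\infty}I(\beta)^{s_{0}}e(-\beta M)\,d\beta$$
is a positive constant multiple of $M^{s_{0}/k-1}$, because $0<M\leq a_{1}X^{k}$. The singular series $\mathfrak{S}(M)$ is the product of the $p$-adic densities $\chi_{p}$ of the equation $F(x_{1})+\dots+F(x_{s_{0}})=M$.

The bound for $S(q,a)$ gives $\chi_{p}=1+O(p^{-1-1/(2k)})$ uniformly in $M$. It remains to bound each fixed $\chi_{p}$ from below. Fix an integer $z_{1}$ with $F'(z_{1})\neq0$, let $p^{\tau}\|F'(z_{1})$, and put $\gamma=2\tau+1$. Since $s_{0}-1\geq\Gamma(f)$ and $D_{f}\mid M$, there are $z_{2},\dots,z_{s_{0}}$ with
$$F(z_{1})+\dots+F(z_{s_{0}})\equiv M\pmod{p^{\gamma}}.$$
For all $x_{i}\equiv z_{i}\pmod{p^{\gamma}}$ with $2\leq i\leq s_{0}$, Hensel's lemma supplies a $p$-adic solution $x_{1}$. Hence $\chi_{p}\geq p^{-\gamma(s_{0}-1)}$, and $\mathfrak{S}(M)\gg1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
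Let $A(\alpha)=\sum_{a\in\mathcal{S}_{v}}e(\alpha a)$, and consider
$$\mathcal{R}(N)=\int_{0}^{1}T(\alpha)^{s_{0}}g(\alpha)^{k}A(\alpha)^{2}e(-\alpha N)\,d\alpha.$$
We expand $g^{k}A^{2}$ and apply Lemma \ref{major} to each term, noting that every value of $F$ is a multiple of $D_{f}$. By (\ref{dense}), the major arcs contribute
$$\gg P^{s_{0}-k}|\cA|^{k}|\mathcal{S}_{v}|^{2}\gg P^{s_{0}+k-\omega}(\log P)^{-kR}|\mathcal{S}_{v}|.$$
By Lemma \ref{minor} and Parseval's identity, the minor arcs contribute $O(P^{s_{0}+k-2\omega}|\mathcal{S}_{v}|)$. Thus $\mathcal{R}(N)>0$, and $n$ is a sum of $s_{0}+k+2v$ values of $f$ at positive integers. Since
$$s_{0}+k+2v\leq\Gamma(f)+3k+1+2C_{2}\rho k\log(2t),$$
the theorem follows, and with it Corollary \ref{few}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lin}]
It suffices to show that $\Gamma(F/D)\leq2k+1$, and we may work in each $\mathbb{Z}_{p}$ separately. By Hensel's lemma, $F$ maps $p\mathbb{Z}_{p}$ onto itself. If $p\mid D$, then $p\|D$, and $F/D$ maps $p\mathbb{Z}_{p}$ onto $\mathbb{Z}_{p}$. If $p\nmid D$, then $F$ takes at least $\max(2,p/k)$ values modulo $p$. By the Cauchy--Davenport theorem, $2k$ summands cover all residues modulo $p$, and one further summand with argument in $p\mathbb{Z}_{p}$ then covers $\mathbb{Z}_{p}$.
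\end{proof}

\begin{thebibliography}{99}
\bibitem{Bou} J. Bourgain, \emph{On the Vinogradov mean value}, Proc. Steklov Inst. Math. \textbf{296} (2017), 30--40.
\bibitem{BW} J. Br\"udern and T. D. Wooley, \emph{On Waring's problem for larger powers}, J. Reine Angew. Math. \textbf{805} (2023), 115--142.
\bibitem{CD} S. Chow and R. Dietmann, \emph{A linear bound in Waring's problem}, arXiv:2611.29821.
\bibitem{Dav} M. Davidson, \emph{Linear bounds and restricted moments in Waring's problem}, arXiv:2611.38306.
\bibitem{For} K. Ford, \emph{Waring's problem with polynomial summands}, J. London Math. Soc. (2) \textbf{61} (2000), 671--680.
\bibitem{HB} D. R. Heath-Brown, \emph{A new $k$-th derivative estimate for exponential sums via Vinogradov's mean value}, Proc. Steklov Inst. Math. \textbf{296} (2017), 88--103.
\bibitem{Kam} E. Kamke, \emph{Verallgemeinerungen des Waring--Hilbertschen Satzes}, Math. Ann. \textbf{83} (1921), 85--112.
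\bibitem{Plu} H. Pl\"unnecke, \emph{Eine zahlentheoretische Anwendung der Graphentheorie}, J. Reine Angew. Math. \textbf{243} (1970), 171--183.
\bibitem{Pol} G. P\'olya, \emph{On the mean-value theorem corresponding to a given linear homogeneous differential equation}, Trans. Amer. Math. Soc. \textbf{24} (1922), 312--324.
\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge University Press, 1997.
\bibitem{Woo} T. D. Wooley, \emph{On exponential sums over smooth numbers}, J. Reine Angew. Math. \textbf{488} (1997), 79--140.
\end{thebibliography}
\end{document}
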